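\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{On the exact trade-off between the order effect and sequential reproducibility for quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the order effect for two quantum measurements can be when their results are reproducible only approximately. The order effect $\Delta$ is the largest total variation distance between the statistics of the sequences $A-B$ and $B-A.$ Reproducibility is measured by the largest probabilities $\eps_{AA},\eps_{BB},\eps_{ABA},\eps_{BAB}$ that the last result in the indicated sequence differs from the first. Basieva and Khrennikov showed that, in finite dimension and with one Kraus operator per outcome, $\Delta$ vanishes if these four errors vanish. For dichotomous measurements of this class we prove that $\arcsin\Delta$ is at most the sum of the four angles $\arcsin\sqrt{\eps}.$ The inequality does not contain the dimension, and two qubits give equality for all values of the errors for which this sum is at most $\pi/2.$ We also obtain bounds, optimal up to absolute constants, for any numbers of outcomes and for arbitrary instruments whose post-measurement states span the state space. Thus the no-go theorem extends, in particular, to all unital instruments. In infinite dimension it fails: one Kraus operator per outcome suffices to combine $\Delta=1$ with perfect reproducibility.
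\end{abstract}

\section{Introduction}

Two measurements $A$ and $B$ performed one after the other can give statistics which depend on their order. This is the {\it order effect}. One can also ask whether a result, once obtained, is obtained again, either immediately ({\it adjacent reproducibility}, $A-A$) or after the other measurement ({\it separated reproducibility}, $A-B-A$). The order effect requires that the measurements disturb each other, and reproducibility restricts this disturbance. The aim of this paper is to find the quantitative relation between them.

Khrennikov, Basieva, Dzhafarov, and Busemeyer \cite{BKDB} showed that the two properties are in conflict for von Neumann-L\"uders measurements. Basieva and Khrennikov \cite{BK} treated the wider class determined by the following conditions:

\medskip

${\bf C0}$ The observable is a POVM $(E_a)$ with finitely many outcomes.

\medskip

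${\bf C1}$ Each outcome $a$ has a single Kraus operator $M_a,$ so that $E_a=M_a^*M_a$ and the state changes as $\psi\to M_a\psi/\Vert M_a\psi\Vert.$

\medskip

\noindent We call such measurements {\it pure}. The no-go theorem of \cite{BK} (Proposition 7 there) says that, in finite dimension, pure measurements with $A-A,$ $B-B,$ $A-B-A,$ and $B-A-B$ reproducibility have no order effect.

Later work showed that the assumptions cannot simply be dropped. Ozawa and Khrennikov \cite{OK1,OK2} constructed general quantum instruments \cite{DL,OZ} which combine the order effect with all four kinds of reproducibility; see \cite{FKO,BOPT} for further development. Tull and Ozawa \cite{TO} proved that essentially any sequential data have a classical instrument model. On the negative side, the no-go theorem for von Neumann-L\"uders measurements holds even state by state \cite{OK3}. All these statements about reproducibility concern reproducibility with probability 1. On the quantitative side, Wu \cite{WU} recently studied the total variation distance $\Delta$ between the two orders for L\"uders measurements. For two dichotomous sharp observables he obtained $\Delta=\Vert[A,B]\Vert/4,$ from which a square root relation between $\Delta$ and the $A-B-A$ error can be read off in that special case.

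The proof in \cite{BK} uses exactness at each step. The effects become projectors, the projectors commute, and the dimensions of certain invariant subspaces are compared. It is not clear from that proof whether anything remains when small errors are allowed and the dimension is large. We show that the theorem is stable, uniformly in the dimension, and we find its exact quantitative form. For dichotomous pure measurements (Theorem 1),
\begin{equation}
\label{intro}
\begin{split}
\arcsin\Delta\;\leq\;&\arcsin\sqrt{\eps_{AA}}+\arcsin\sqrt{\eps_{BB}}\\
&+\arcsin\sqrt{\eps_{ABA}}+\arcsin\sqrt{\eps_{BAB}},
\end{split}
\end{equation}
where the errors $\eps$ are the largest probabilities of a changed result. Equality is attained for every quadruple of errors for which the right-hand side is at most $\pi/2.$ No assumption of sharpness or commutativity is made.

Theorem 2 covers any numbers of outcomes and also measurements violating ${\bf C1}.$ It shows what a finite-dimensional model has to do in order to escape the no-go theorem: one of its two measurements must be impure and must also leave some direction in the state space unoccupied by all its post-measurement states. To our knowledge, neither (\ref{intro}) nor Theorem 2 has appeared before.

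The problem comes from quantum-like modeling of opinion polls, where $A$ and $B$ are questions. There approximate reproducibility is the relevant notion, since some respondents do change their answers \cite{BW,BOPT}. Inequality (\ref{intro}) says that errors of one percent allow an order effect of about $0.39,$ and no more. We remark that, as in \cite{BK}, our conditions are imposed on the measurements and not on one initial state: the errors are maxima over all states.

The state space $H$ has finite dimension $d$ everywhere except in the Appendix. There we settle the infinite-dimensional case, which was left open in \cite{BK}.

\section{Measures of the order effect and of reproducibility}

A measurement $A$ is described by an instrument, i.e., by finitely many completely positive maps $\cA_a(\rho)=\sum_j M_{aj}\rho M_{aj}^*$ whose sum $\Phi_A$ preserves the trace. Its effects are $E_a=\cA_a^*(I),$ where $\cA_a^*$ is the dual map. It is pure if $\cA_a(\rho)=M_a\rho M_a^*$ for each $a.$ The corresponding objects for $B$ are $\cB_b,$ $N_{bk},$ $\Phi_B,$ and $F_b.$ The POVMs
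$$
E_a'=\Phi_B^*(E_a),\qquad F_b'=\Phi_A^*(F_b)
$$
describe each observable when it is measured after the other one.

For a state $\rho,$ the sequences $A-B$ and $B-A$ give the distributions
$$
p(a,b)=\Tr \cB_b(\cA_a(\rho)),\qquad p'(a,b)=\Tr \cA_a(\cB_b(\rho)).
$$
In both of them $a$ is the result of $A.$ We set
$$
\Delta(\rho)=\frac12\sum_{a,b}\vert p(a,b)-p'(a,b)\vert,\qquad \Delta=\sup_\rho\Delta(\rho).
$$
Thus $\Delta(\rho)$ is the largest change in the probability of an event caused by reversing the order. By convexity, it is enough to take the supremum over pure states.

The largest probabilities, over all initial states, that the two results of $A$ differ in the sequences $A-A$ and $A-B-A$ are
\begin{equation}
\label{err}
\eps_{AA}=\Big\Vert\sum_a\cA_a^*(I-E_a)\Big\Vert,\qquad
\eps_{ABA}=\Big\Vert\sum_a\cA_a^*(I-E_a')\Big\Vert.
\end{equation}
The errors $\eps_{BB}$ and $\eps_{BAB}$ are defined symmetrically. To each of the four errors we assign the angle $\theta_W=\arcsin\sqrt{\eps_W}\in[0,\pi/2],$ and we set
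$$
\theta_A=\theta_{AA}+\theta_{ABA},\qquad \theta_B=\theta_{BB}+\theta_{BAB},\qquad \Theta=\theta_A+\theta_B.
$$

We shall use the standard dilations of the two sequences. The formula $V\psi=(N_{bk}M_{aj}\psi)_{a,j,b,k}$ defines an isometry from $H$ into a direct sum $K$ of copies of $H.$ Let $P_a$ and $Q_b$ be the projectors in $K$ onto the summands with the given $a$ and the given $b.$ They commute, and, for a pure state $\psi,$
\begin{equation}
\label{dil}
p(a,b)=\Vert P_aQ_bV\psi\Vert^2,\qquad V^*P_aV=E_a,\qquad V^*Q_bV=F_b'.
\end{equation}
In the same way $V'\psi=(M_{aj}N_{bk}\psi)_{a,j,b,k}$ defines an isometry $V':H\to K'$ with
\begin{equation}
\label{dil1}
p'(a,b)=\Vert P_a'Q_b'V'\psi\Vert^2,\qquad V'^*P_a'V'=E_a',\qquad V'^*Q_b'V'=F_b.
\end{equation}

\section{The basic consequence of approximate reproducibility}

The errors (\ref{err}) describe how $E_a$ and $E_a'$ act on the states produced by $A.$ The order effect involves their action on all states. For pure measurements, the following lemma allows us to pass from the first to the second. It takes the place of the dimension counts in \cite{BK}; the argument is of the kind used for the min-max principle and for inertia theorems \cite{OS}.

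\medskip

{\bf Lemma 1.} {\it Let $\sum_aM_a^*M_a=I.$ Let $h_a$ be Hermitian operators and let $c$ be a real number such that $\sum_aM_a^*h_aM_a\leq cI.$ Denote by $L_a$ the span of the eigenvectors of $h_a$ with eigenvalues at most $c.$ Then $\sum_a\dim L_a\geq d.$}

{\bf Proof.} The conditions $M_a\psi\perp L_a$ amount to $\sum_a\dim L_a$ linear equations for $\psi.$ If this number is less than $d,$ they have a solution with $\Vert\psi\Vert=1.$ Then $\langle h_aM_a\psi,M_a\psi\rangle> c\Vert M_a\psi\Vert^2$ whenever $M_a\psi\not=0.$ Summation over $a$ contradicts the assumption.

\medskip

For a dichotomous measurement we label the outcomes by $\pm1,$ and we set $Z=E_+-E_-$ and $Z'=E_+'-E_-'.$ These are Hermitian operators of norm at most 1.

\medskip

{\bf Proposition 1.} {\it Let $A$ be pure and dichotomous, let $B$ be arbitrary, and let $\theta_A\leq\pi/2.$ Then}
\begin{equation}
\label{key}
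\tfrac12(ZZ'+Z'Z)\geq\cos(2\theta_A)\,I.
\end{equation}
{\it In particular, $\Vert E_+-E_+'\Vert\leq\sin\theta_A.$}

{\bf Proof.} For $\theta_A=\pi/2$ the inequality (\ref{key}) is trivial. Otherwise take any $\alpha>\theta_{AA}$ and $\beta>\theta_{ABA}$ with $\alpha+\beta<\pi/2.$ Since $aZ=I-2(I-E_a)$ and $aZ'=I-2(I-E_a'),$ the definition (\ref{err}) gives
$$
\sum_a aM_a^*ZM_a\geq\cos(2\alpha)\,I,\qquad \sum_a aM_a^*Z'M_a\geq\cos(2\beta)\,I.
$$
Set
$$
h=\sin(2\beta)\,Z+\sin(2\alpha)\,Z',\qquad g=\sin(2\alpha+2\beta)>0.
$$
Then $\sum_a aM_a^*hM_a\geq gI.$ Apply Lemma 1 with $h_a=-ah$ and $c=-g.$ It shows that the spectral subspaces of $h$ for $[g,\infty)$ and for $(-\infty,-g]$ have total dimension at least $d.$ Hence $h$ has no eigenvalue in $(-g,g),$ i.e., $h^2\geq g^2I.$

Now we use $Z^2\leq I$ and $Z'^2\leq I$:
$$
g^2I\leq h^2\leq(\sin^22\alpha+\sin^22\beta)I+\sin2\alpha\,\sin2\beta\,(ZZ'+Z'Z).
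$$
By the identity
\begin{equation}
\label{trig}
\sin^2(s+t)=\sin^2s+\sin^2t+2\sin s\,\sin t\,\cos(s+t),
\end{equation}
this means that $ZZ'+Z'Z\geq2\cos(2\alpha+2\beta)I.$ Letting $\alpha\to\theta_{AA}$ and $\beta\to\theta_{ABA},$ we get (\ref{key}). Finally, (\ref{key}) gives $(Z-Z')^2\leq4\sin^2\theta_A\,I,$ and $E_+-E_+'=(Z-Z')/2.$

\section{The geometry of two sequential distributions}

Proposition 1 controls the marginals of $p$ and $p'.$ To control the joint distributions without any loss, we represent them by unit vectors in a real Euclidean space with scalar product $(\cdot,\cdot).$ (Angles between such vectors are also the tool in Branciard's error trade-off relations \cite{BR}.) We shall use repeatedly that the angle $\angle(\cdot,\cdot)\in[0,\pi]$ satisfies the triangle inequality.

\medskip

{\bf Lemma 2.} {\it Let $\psi,u,v,u',v'$ be unit vectors such that the numbers
\begin{equation}
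\label{vec}
\begin{split}
p(a,b)&=\tfrac14\big[1+a(\psi,u)+b(\psi,v)+ab(u,v)\big],\\
p'(a,b)&=\tfrac14\big[1+a(\psi,u')+b(\psi,v')+ab(u',v')\big]
\end{split}
\end{equation}
are nonnegative for $a,b=\pm1.$ Let $\angle(u,u')=2\alpha$ and $\angle(v,v')=2\beta,$ and suppose that $\theta=\alpha+\beta\leq\pi/2.$ Then $\vert p(X)-p'(X)\vert\leq\sin\theta$ for every event $X\subset\{\pm1\}^2.$}

{\bf Proof.} Set $S=\sin\theta.$ Up to taking the complement, a nontrivial event is $\{a=1\},$ $\{b=1\},$ $\{a=b\},$ or a single point.

For $\{a=1\}$ the difference is $\vert(\psi,u-u')\vert/2\leq\sin\alpha\leq S,$ and $\{b=1\}$ is treated in the same way. Next, write $\angle(u,v)=2\gamma$ and $\angle(u',v')=2\gamma',$ so that $\vert\gamma-\gamma'\vert\leq\theta.$ For $\{a=b\}$ the difference is
$$
D=\cos^2\gamma-\cos^2\gamma'=\sin(\gamma+\gamma')\sin(\gamma'-\gamma),
$$
and hence $\vert D\vert\leq S.$

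It remains to consider single points. We may change the signs of $u,u'$ together, change the signs of $v,v'$ together, and exchange primed and unprimed vectors. So it suffices to exclude the inequality
\begin{equation}
\label{bad}
p(1,1)-p'(1,1)>S.
\end{equation}
Assume (\ref{bad}) and set $w=(u+v-u'-v')/2.$ Since $2[p(1,1)-p'(1,1)]=D+(\psi,w),$ we have
\begin{equation}
\label{bad1}
D+\Vert w\Vert>2S.
\end{equation}

a). Let $S\leq1/2.$ Set
$$
x=\tfrac12(u-u'),\quad \bar x=\tfrac12(u+u'),\quad y=\tfrac12(v-v'),\quad \bar y=\tfrac12(v+v').
$$
These vectors have lengths $\sin\alpha,$ $\cos\alpha,$ $\sin\beta,$ $\cos\beta.$ Moreover, $x\perp\bar x,$ $y\perp\bar y,$ and
$$
w=x+y,\qquad D=(x,\bar y)+(\bar x,y).
$$
From (\ref{bad1}) and $D\leq S$ we get $\Vert x+y\Vert>S.$ By (\ref{trig}) this means that $(x,y)>\Vert x\Vert\Vert y\Vert\cos\theta.$ Thus $x$ and $y$ are nonzero and $\angle(x,y)<\theta.$ The component of $x$ orthogonal to $y$ therefore has length at most $S\sin\alpha,$ which gives $(x,\bar y)\leq S\sin\alpha\cos\beta.$ Similarly, $(\bar x,y)\leq S\cos\alpha\sin\beta.$ Hence $D\leq S^2\leq S/2.$ On the other hand, since $\theta\leq\pi/6,$ we have $\Vert w\Vert\leq\sin\alpha+\sin\beta\leq\theta\leq\pi S/3.$ These two estimates contradict (\ref{bad1}).

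b). Let $S>1/2.$ Here we use the nonnegativity of $p$ and $p'.$ Together with (\ref{bad}) it gives
$$
\cos\gamma\geq\cos^2\gamma=p(1,1)+p(-1,-1)>S,
$$
so that $\gamma+\theta<\pi/2.$ Set
$$
k=\cos\gamma,\qquad k_0=\cos(\gamma+\theta)>0,\qquad q=\cos^2\gamma'-k_0^2.
$$
Since $\gamma'\leq\gamma+\theta,$ we have $q\geq0.$ Also,
\begin{equation}
\label{D}
D=k^2-k_0^2-q=S\sin(2\gamma+\theta)-q\leq S-q.
\end{equation}
Further, $\angle(v,u')\leq2\gamma+2\alpha<\pi$ and $\angle(u,v')\leq2\gamma+2\beta<\pi.$ Therefore
\begin{align*}
(u+v,u'+v')&\geq\cos2\alpha+\cos(2\gamma+2\alpha)+\cos2\beta+\cos(2\gamma+2\beta)\\
&=4kk_0\cos(\alpha-\beta)\;\geq\;4kk_0\cos\theta.
\end{align*}
Since $\Vert u+v\Vert=2k$ and $\Vert u'+v'\Vert=2\cos\gamma',$ it follows that
$$
\Vert w\Vert^2\leq k^2+k_0^2-2kk_0\cos\theta+q=S^2+q.
$$
Hence $\Vert w\Vert\leq S+q/(2S)\leq S+q.$ Together with (\ref{D}), this again contradicts (\ref{bad1}).

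\section{Main results on dichotomous measurements}

{\bf Theorem 1.} {\it Let $A$ and $B$ be pure dichotomous measurements in a space of any finite dimension. If $\Theta\leq\pi/2,$ then}
\begin{equation}
\label{main}
\Delta\leq\sin\Theta=\sin(\theta_{AA}+\theta_{BB}+\theta_{ABA}+\theta_{BAB}).
\end{equation}
{\it Conversely, for any four errors with $\Theta\leq\pi/2$ there are pure dichotomous measurements in dimension $4$ which have exactly these errors and give equality in (\ref{main}).}

{\bf Proof of the inequality.} We first put the dilations (\ref{dil}) and (\ref{dil1}) into one space. Define isometries of $K$ and of $K'$ into $H\oplus K\oplus K'$ by
$$
J\xi=(V^*\xi,\,\xi-VV^*\xi,\,0),\qquad J'\xi'=(V'^*\xi',\,0,\,\xi'-V'V'^*\xi').
$$
Then $\langle J\xi,J'\xi'\rangle=\langle V^*\xi,V'^*\xi'\rangle.$ For a pure state $\psi,$ the vectors $JV\psi$ and $J'V'\psi$ are both equal to $(\psi,0,0),$ which we identify with $\psi.$ Consider the unit vectors
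\begin{align*}
u&=J(P_+-P_-)V\psi, & v&=J(Q_+-Q_-)V\psi,\\
u'&=J'(P_+'-P_-')V'\psi, & v'&=J'(Q_+'-Q_-')V'\psi,
\end{align*}
and the real scalar product $(\cdot,\cdot)={\rm Re}\langle\cdot,\cdot\rangle.$ Because the $P$'s commute with the $Q$'s in each dilation, the distributions (\ref{dil}) and (\ref{dil1}) have the form (\ref{vec}). By Proposition 1,
$$
(u,u')={\rm Re}\langle Z\psi,Z'\psi\rangle\geq\cos2\theta_A,
$$
i.e., $\angle(u,u')\leq2\theta_A.$ Proposition 1 with $A$ and $B$ exchanged gives $\angle(v,v')\leq2\theta_B.$ Now Lemma 2 implies (\ref{main}).

\medskip

The converse statement is proved by the following example.

\medskip

{\bf Example 1.} Let $e_+,e_-$ be the standard basis of $\mathbb{C}^2$ and let $\Pi_\pm$ be the projectors onto these vectors. Let $R(t)$ be the real rotation by the angle $t,$ and set $\sigma(t)=R(t)(\Pi_+-\Pi_-)R(-t).$ For the prescribed angles, define in $\mathbb{C}^2\otimes\mathbb{C}^2$
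$$
M_a=R(\theta_{AA})\Pi_a\otimes R(-\theta_B),\qquad N_b=R(-\theta_A)\otimes R(\theta_{BB})\Pi_b.
$$
The effects are $E_a=\Pi_a\otimes I$ and $F_b=I\otimes\Pi_b.$

After $A$ has given the result $a,$ the first qubit is in the state $R(\theta_{AA})e_a.$ A subsequent measurement of $B$ turns it into $R(-\theta_{ABA})e_a.$ So, for every initial state, the result of $A$ changes with probability $\sin^2\theta_{AA}$ in $A-A$ and with probability $\sin^2\theta_{ABA}$ in $A-B-A.$ The errors for $B$ are found in the same way.

The mean value of the product $ab$ is given by the operator $\sigma(0)\otimes\sigma(\theta_B)$ in the order $A-B$ and by $\sigma(\theta_A)\otimes\sigma(0)$ in the order $B-A.$ In the state
$$
\psi=\tfrac{1}{\sqrt2}\big(e_+\otimes R(\tau)e_++e_-\otimes R(\tau)e_-\big)
$$
the mean value of $\sigma(s)\otimes\sigma(t)$ is $\cos2(s-t+\tau).$ Therefore
$$
p(a=b)-p'(a=b)=\tfrac12\big[\cos2(\tau-\theta_B)-\cos2(\tau+\theta_A)\big]
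=\sin(2\tau+\theta_A-\theta_B)\sin\Theta.
$$
The choice $2\tau=\pi/2+\theta_B-\theta_A$ gives $\Delta\geq\sin\Theta.$

\medskip

{\bf Corollary 1.} {\it Any two pure dichotomous measurements satisfy
$$
\Delta\leq\sqrt{\eps_{AA}}+\sqrt{\eps_{BB}}+\sqrt{\eps_{ABA}}+\sqrt{\eps_{BAB}},
$$
and none of the four coefficients can be decreased. If all four errors are at most $\eps\leq\sin^2(\pi/8),$ then the largest possible order effect is $4(1-2\eps)\sqrt{\eps(1-\eps)}.$ In particular, $\Delta=1$ requires that one of the errors be at least $\sin^2(\pi/8)\approx0.146.$}

{\bf Proof.} For $\Theta\leq\pi/2$ the first inequality follows from (\ref{main}) and subadditivity of the sine. For $\Theta>\pi/2$ its right-hand side is at least $2\Theta/\pi>1.$ Example 1 with only one nonzero error gives equality. The other statements follow from Theorem 1 with $\Theta\leq4\arcsin\sqrt\eps.$

\medskip

Poll data often satisfy the QQ-equality of Wang and Busemeyer \cite{WB}, i.e., $p(a=b)=p'(a=b).$ In Example 1 the whole order effect was a violation of this equality. When the equality holds, there is a stronger bound, which is again exact.

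\medskip

{\bf Corollary 2.} {\it Let $A$ and $B$ be pure and dichotomous, with $\theta_A,\theta_B\leq\pi/2.$ If the QQ-equality holds in a state $\rho,$ then
$$
\Delta(\rho)\leq\max(\sin\theta_A,\sin\theta_B).
$$
This bound is attained for all such values of the errors.}

{\bf Proof.} Set $\mu=\Tr\rho(E_+-E_+')$ and $\nu=\Tr\rho(F_+'-F_+).$ The QQ-equality implies that $p(a,b)-p'(a,b)=(a\mu+b\nu)/2.$ Hence $\Delta(\rho)=\max(\vert\mu\vert,\vert\nu\vert),$ and Proposition 1 applies.

For attainment, suppose that $\theta_A\geq\theta_B$ and use the measurements of Example 1. Take the first qubit in an eigenstate of $\sigma(0)-\sigma(\theta_A),$ whose eigenvalues are $\pm2\sin\theta_A,$ and the second in the maximally mixed state. Then $p(a=b)=p'(a=b)=1/2$ and $\vert\mu\vert=\sin\theta_A.$

\section{Many outcomes and general state transformers}

We now allow any finite numbers of outcomes and of Kraus operators. Set
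$$
\eps_A=\eps_{AA}+\eps_{ABA},\qquad \lambda_A=\max_\rho\lambda_{\min}(\Phi_A(\rho)),
$$
where $\lambda_{\min}$ is the least eigenvalue and the maximum is over states. We have $\lambda_A=0$ iff $\Phi_A(I)$ is singular, i.e., iff some nonzero vector is orthogonal to the supports of all post-measurement states. If $A$ is unital, $\Phi_A(I)=I,$ then $\lambda_A=1/d.$

We say that a number $\kappa_A$ is {\it admissible} for $A$ in either of the following cases:

\medskip

(i) $A$ is pure, has $m$ outcomes, and $\kappa_A=m+1;$

\medskip

(ii) $\lambda_A>0$ and $\kappa_A=2/\lambda_A.$

\medskip

\noindent The quantities $\eps_B,$ $\lambda_B,$ $\kappa_B$ are defined in the same way.

The idea is to split a vector into parts on which the result of $A$ is almost certain in both orders. For a family $x=(x_a)$ of vectors of $H$ with sum $\psi,$ set $\Vert x\Vert^2=\sum_a\Vert x_a\Vert^2$ and
$$
\eta_A(x)^2=\sum_a\Vert P_aV\psi-Vx_a\Vert^2,\qquad
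\eta_A'(x)^2=\sum_a\Vert P_a'V'\psi-V'x_a\Vert^2.
$$
The triangle inequality gives
\begin{equation}
\label{size}
\Vert x\Vert\leq\Vert\psi\Vert+\eta_A(x).
\end{equation}

\medskip

{\bf Lemma 3.} {\it Let $\kappa_A$ be admissible and let $t=\sqrt{\kappa_A\eps_A}<1.$ Then every $\psi\in H$ has a decomposition $\psi=\sum_ax_a$ such that}
$$
\big(\eta_A(x)^2+\eta_A'(x)^2\big)^{1/2}\leq\frac{t}{1-t}\Vert\psi\Vert.
$$

{\bf Proof.} For any family $x$ with sum $\psi,$ set $r_a=(I-P_a)Vx_a$ and $r=\sum_ar_a.$ Then $P_aV\psi-Vx_a=P_ar-r_a,$ and these two terms are orthogonal. Hence
\begin{equation}
\label{eta}
\eta_A(x)^2=\Vert r\Vert^2+\sum_a\Vert r_a\Vert^2,\qquad \Vert r_a\Vert^2=\langle(I-E_a)x_a,x_a\rangle.
\end{equation}
The same formulas hold for $\eta_A'$ with $P_a',V',E_a'.$

Case (i). Set $h_a=2I-E_a-E_a'.$ By (\ref{err}), $\sum_aM_a^*h_aM_a\leq\eps_AI.$ Let $L_a$ be the subspaces of Lemma 1 for $c=\eps_A,$ and take any vectors $x_a\in L_a.$ Since $\Vert r\Vert^2\leq m\sum_a\Vert r_a\Vert^2,$ formula (\ref{eta}) gives
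$$
\eta_A(x)^2+\eta_A'(x)^2\leq(m+1)\sum_a\langle h_ax_a,x_a\rangle\leq t^2\Vert x\Vert^2.
$$
By (\ref{size}), $\Vert x\Vert\leq\Vert\sum_ax_a\Vert/(1-t).$ In particular, the linear map $x\mapsto\sum_ax_a$ from the external direct sum of the $L_a$ into $H$ is injective. By Lemma 1 it is then also surjective. The last two inequalities give the claim.

Case (ii). Choose a state $\rho$ such that $\omega=\Phi_A(\rho)\geq\lambda_AI.$ Set $\omega_a=\cA_a(\rho),$ $\chi=\omega^{-1}\psi,$ and $x_a=\omega_a\chi.$ (This is a non-Hermitian variant of the ``pretty good measurement'' \cite{HW}.) Then $\sum_ax_a=\psi.$ Estimating the norm of the operator $(I-P_a)V\omega_a^{1/2}$ by its Hilbert-Schmidt norm, we get
$$
\Vert r_a\Vert\leq\big[\Tr\omega_a(I-E_a)\big]^{1/2}\,\Vert\omega_a^{1/2}\chi\Vert.
$$
By (\ref{err}), $\sum_a\Tr\omega_a(I-E_a)\leq\eps_{AA}.$ So the Cauchy-Schwarz inequality gives
$$
\Big(\sum_a\Vert r_a\Vert\Big)^2\leq\eps_{AA}\langle\omega\chi,\chi\rangle\leq\frac{\eps_{AA}}{\lambda_A}\Vert\psi\Vert^2.
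$$
By (\ref{eta}), $\eta_A(x)^2\leq\kappa_A\eps_{AA}\Vert\psi\Vert^2.$ In the same way $\eta_A'(x)^2\leq\kappa_A\eps_{ABA}\Vert\psi\Vert^2.$ The sum of these bounds is $t^2\Vert\psi\Vert^2.$

\medskip

Lemma 3 and (\ref{size}) also hold for $B,$ with $\eta_B$ and $\eta_B'$ defined by $Q_b,V$ and by $Q_b',V'.$

\medskip

{\bf Theorem 2.} {\it If $\kappa_A$ and $\kappa_B$ are admissible for $A$ and $B,$ then}
\begin{equation}
\label{gen}
\Delta\leq(1+\sqrt2)\big(\sqrt{\kappa_A\eps_A}+\sqrt{\kappa_B\eps_B}\,\big).
\end{equation}

{\bf Proof.} Set $t_A=\sqrt{\kappa_A\eps_A},$ $t_B=\sqrt{\kappa_B\eps_B},$ and $T=t_A+t_B.$ We may assume that $T<1/(1+\sqrt2),$ since otherwise (\ref{gen}) is trivial. Take a pure state $\psi.$ Decompose it as $\psi=\sum_by_b$ by Lemma 3 for $B.$ By (\ref{size}), $\Vert y\Vert\leq1/(1-t_B).$ Then decompose each part as $y_b=\sum_ax_{ab}$ by Lemma 3 for $A,$ and write $x^b=(x_{ab})_a.$ We have
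$$
P_aQ_bV\psi-Vx_{ab}=P_a(Q_bV\psi-Vy_b)+(P_aVy_b-Vx_{ab}).
$$
Since $\sqrt{p(a,b)}=\Vert P_aQ_bV\psi\Vert$ and $V$ is an isometry, this gives
$$
\Big(\sum_{a,b}\big(\sqrt{p(a,b)}-\Vert x_{ab}\Vert\big)^2\Big)^{1/2}\leq\eta_B(y)+\Big(\sum_b\eta_A(x^b)^2\Big)^{1/2}.
$$
The same estimate holds for $p',$ with $\eta_B',$ $\eta_A',$ and the same vectors $x_{ab}.$ We add the two estimates and use $s+s'\leq\sqrt2\,(s^2+s'^2)^{1/2}.$ For the Euclidean distance between the vectors $\sqrt p$ and $\sqrt{p'}$ we obtain
$$
\Vert\sqrt p-\sqrt{p'}\Vert\leq\sqrt2\Big(\frac{t_B}{1-t_B}+\frac{t_A}{(1-t_A)(1-t_B)}\Big)\leq\frac{\sqrt2\,T}{1-T}\leq(1+\sqrt2)T.
$$
Finally, $\frac12\sum\vert p-p'\vert\leq\frac12\Vert\sqrt p-\sqrt{p'}\Vert\,\Vert\sqrt p+\sqrt{p'}\Vert\leq\Vert\sqrt p-\sqrt{p'}\Vert.$

\medskip

{\bf Corollary 3.} {\it Let all four errors vanish and let $\Delta>0.$ Then at least one of the two measurements is not pure and, in addition, has a singular operator $\Phi(I).$ In particular, the no-go theorem holds whenever each of the measurements is pure or unital.}

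\medskip

We do not claim that the constant $1+\sqrt2$ is the best one. The next result shows that (\ref{gen}) is optimal in both cases up to an absolute constant. It also shows that the assumptions of Theorem 1 are needed: with many outcomes, or with impure unital measurements, an order effect of a fixed size is compatible with arbitrarily small errors.

\medskip

{\bf Proposition 2.} {\it There are measurements with $\eps_B=0,$ where $B$ is pure, unital, and dichotomous, and where $A$ has either of the following properties.

a) For any given $m\geq2,$ $A$ is pure with $m$ outcomes, $(m+1)\eps_A$ takes any given value in $[0,3],$ and $\Delta\geq\frac12\sqrt{(m+1)\eps_A}.$

b) For any given $d$ divisible by $4,$ $A$ is unital and dichotomous, $d\eps_A$ takes any given value in $[0,4],$ and $\Delta\geq\frac12\sqrt{d\eps_A}.$}

{\bf Proof.} In both cases $H=H_0\otimes\mathbb{C}^2,$ the measurement $A$ acts only on $H_0,$ and $N_b=U\otimes\Pi_b$ with a unitary $U.$ Hence $\eps_B=0.$

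a). Let $A$ be the L\"uders measurement of the standard basis in $H_0=\mathbb{C}^m.$ Let $G$ be the projector onto the vector $(1,\ldots,1),$ and set $U=I-(1-e^{i\varphi})G$ with $0\leq\varphi\leq\pi.$ (For $\varphi=\pi$ this is, up to sign, Grover's diffusion operator \cite{GR}.) Then $\eps_{AA}=0$ and
$$
\eps_{ABA}=1-\vert U_{aa}\vert^2=4\sin^2(\varphi/2)\,\frac{m-1}{m^2}.
$$
So $(m+1)\eps_A$ takes all values between $0$ and $4(1-m^{-2})\geq3.$ If $P$ projects onto $l=\lfloor m/2\rfloor$ of the basis vectors, then
$$
\Delta\geq\Vert P-U^*PU\Vert=2\sin(\varphi/2)\,\Vert[P,G]\Vert=2\sin(\varphi/2)\,\frac{\sqrt{l(m-l)}}{m}.
$$
It remains to use $l(m-l)\geq(m^2-1)/4.$

b). Let $H_0=\mathbb{C}^2\otimes\mathbb{C}^n$ with $n=d/4.$ Let $A$ perform the L\"uders measurement $(\Pi_a)$ on the first factor and replace the state of $\mathbb{C}^n$ by $I/n.$ This measurement is unital and $\eps_{AA}=0.$ Fix a unit vector $f\in\mathbb{C}^n.$ Let $U$ act as $R(\varphi),$ $0\leq\varphi\leq\pi/2,$ on $\mathbb{C}^2\otimes f$ and as the identity on the orthogonal complement. Then $\eps_{ABA}=n^{-1}\sin^2\varphi,$ while $\Delta\geq\Vert E_+-E_+'\Vert=\sin\varphi.$

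\medskip

{\bf Example 2.} If both alternatives (i) and (ii) fail, there is no bound at all, as is known from \cite{OK1,OK2,TO}. Here is a small deterministic model of that kind. Let $g,e,f$ be an orthonormal basis of $\mathbb{C}^3.$ Both measurements read out the basis vector. On $e$ both give $+1,$ on $f$ both give $-1,$ and these two states are left unchanged. On $g,$ the measurement $A$ gives $+1$ and prepares $e,$ while $B$ gives $-1$ and prepares $f.$ All errors vanish and $\Delta=1.$ In agreement with Corollary 3, the measurements are impure and $g$ is orthogonal to all post-measurement states.

\section{Appendix: infinite-dimensional case}

Buscemi, D'Ariano, and Perinotti \cite{BDP} used shift operators to construct repeatable measurements with non-orthogonal effects. A weighted shift also appears in Proposition 8 of \cite{BK}, which shows that one step of the proof given there breaks down in infinite dimension. Applying the same device to Example 2, we see that the conclusion itself is false.

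\medskip

{\bf Proposition 3.} {\it In an infinite-dimensional separable Hilbert space there are two pure dichotomous measurements, whose effects are commuting projectors, such that all four errors vanish and $\Delta=1.$}

{\bf Proof.} Take an orthonormal basis $g,e_1,e_2,\ldots,f_1,f_2,\ldots$ and set
\begin{align*}
&M_+g=e_1,\quad M_+e_k=e_{k+1}, && M_-f_k=f_k,\\
&N_-g=f_1,\quad N_-f_k=f_{k+1}, && N_+e_k=e_k.
\end{align*}
Each operator is zero on the basis vectors not listed for it. The effects are projectors, diagonal in this basis, and $E_++E_-=F_++F_-=I.$

Let $H_+$ and $H_-$ be the closed spans of the $e_k$ and of the $f_k.$ After either measurement has given the result $\pm1,$ the state lies in $H_\pm.$ On $H_\pm$ both measurements give $\pm1$ with certainty and leave the state in $H_\pm.$ So results are reproduced with probability 1 in sequences of any length. For the initial state $g,$ however, $p(1,1)=1$ and $p'(-1,-1)=1.$

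\medskip

Thus the uniformity in the dimension in Theorem 1 does not extend to the limit. By Corollary 1, no finite-dimensional pure dichotomous model, however large, has $\Delta=1$ with all four errors below $\sin^2(\pi/8).$

\end{document}
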